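\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Minimal invariant sets under perturbation]
{A short proof of the bifurcation dichotomy\\ for minimal invariant sets\\ of set-valued dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37G35, 37H20 (primary), 37B25, 34A60 (secondary)}

\begin{document}

\begin{abstract}
  Lamb, Rasmussen and Rodrigues proved that a minimal invariant set of a set-valued dynamical system, followed along a suitable subsequence of parameters, either persists lower semi-continuously or disappears. We derive this theorem from the density of orbits by a single estimate. The proof needs neither their assumption that images of points contain balls nor compactness of the phase space. We also deduce that, on a compact phase space, every discontinuous bifurcation involves an explosion or a disappearance.
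\end{abstract}

\maketitle

\section{Introduction}

When the evolution of a system is subject to noise or control, an initial state determines a set of possible later states. A basic example is a continuous mapping $f:\R^d\to\R^d$ with additive noise of size at most $\eps>0$. The states that can be reached from $x$ in one step form the ball
\begin{equation}\label{eq:noise}
  F(x):=\overline{B_\eps(f(x))}\,.
\end{equation}
A nonempty compact set $M$ with $F(M)=M$ is a minimal invariant set if it has no proper subset of the same kind. Under suitable assumptions on the noise, such sets are the supports of the ergodic stationary measures \cite{ZH}.

Suppose now that the system depends continuously on a parameter $\lambda$ in a metric space $\Lambda$, and write $\cM_\lambda$ for the union of its minimal invariant sets. The following notion is taken from \cite{KMR}.

\begin{definition}[Discontinuous bifurcation]\label{def:bif}
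  A \emph{discontinuous bifurcation} occurs at $\lambda_*$ if $\lambda\mapsto\cM_\lambda$ is discontinuous at $\lambda_*$ in the Hausdorff distance.
\end{definition}

The purpose of this note is to give a short proof of the main theorem of Lamb, Rasmussen and Rodrigues \cite{LRR}, which limits what can happen at such a parameter.

\begin{theorem}\label{thm:intro}
  Let $M$ be a minimal invariant set for the parameter $\lambda_*$, and let $\lambda_n\to\lambda_*$. Along a subsequence, either
  \begin{itemize}
    \item[(i)] every point of $M$ is a limit of points of $\cM_{\lambda_n}$, or
    \item[(ii)] a fixed neighbourhood of $M$ is disjoint from all the sets $\cM_{\lambda_n}$.
  \end{itemize}
  On a compact phase space, some minimal invariant set explodes or disappears at every discontinuous bifurcation.
\end{theorem}

The dichotomy is stated precisely, for discrete and continuous time, in Theorem~\ref{thm:main}. This contains \cite[Theorem~5.1]{LRR}, the precise form of the main theorem of that paper, and its proof uses only Lemma~\ref{lem:orbit}. The last assertion is Theorem~\ref{thm:bif}. In the informal statement \cite[Theorem~1.2]{LRR}, a bifurcation means that the sets $\cM_\lambda$ are not related by a continuous family of homeomorphisms. Read literally in this way, the statement is false (Example~\ref{ex:hole}), and this is why we use Definition~\ref{def:bif}.

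The proof in \cite{LRR} distinguishes whether or not $\cM_{\lambda_n}$ intersects $M$, and both cases rely on the hypothesis that images of points contain balls of a fixed radius. If there is no intersection, the balls are used to show that $\cM_{\lambda_n}$ stays away from $M$. If there is one, the balls and a finite covering produce a point common to infinitely many perturbed minimal sets. The lower limit of these sets is then shown to be forward invariant and is compared with $M$.

Our argument needs none of these steps. Suppose that points of $\cM_{\lambda_n}$ approach some $x\in M$. The unperturbed orbit of $x$ comes close to any given $p\in M$ in finite time. By continuity so do the perturbed orbits, and these never leave $\cM_{\lambda_n}$. This is the estimate \eqref{eq:key}. It does not require the minimal sets to have interior, to be isolated or to be finite in number.

The two ingredients are classical. Density of orbits in minimal sets goes back to Birkhoff \cite{Bir}, and its proof through $\omega$-limit sets is standard; such limit sets also appear in \cite[Proposition~3.1]{LRR}. Lower semi-continuity of orbit closures is familiar from the work of Takens on tolerance stability \cite{Tak} and from control theory \cite{CK}. For a single set-valued mapping, versions of both facts are in \cite[Propositions~1 and~2]{FL}. For a single flow, the related observation that compact invariant sets approaching a minimal set converge to all of it is used in \cite{Tei}. Our contribution is to note that these two facts already give the theorem of \cite{LRR}, for which we know of no other earlier proof.

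Discontinuous changes under bounded noise were first analysed in low dimensions, see \cite{BHY,HY,ZH}. Later work relates them to a variant of Conley's decomposition \cite{Ath}, to early-warning signals \cite{KMR} and to the dynamics of a boundary map \cite{LRT}.

\section{Families of set-valued dynamical systems}

Let $(X,d)$ be a metric space. For $x\in X$ and $A,B\subset X$, put $\dist(x,B):=\inf_{y\in B}d(x,y)$, with $\dist(x,\emptyset)=\infty$, and $\dist(A,B):=\sup_{x\in A}\dist(x,B)$. We write $B_\delta(A):=\{x:\dist(x,A)<\delta\}$. The space $\cK(X)$ of nonempty compact subsets of $X$ carries the Hausdorff distance $h(A,B):=\max\{\dist(A,B),\dist(B,A)\}$. By the triangle inequality, $\dist(p,\cdot)$ is continuous on $\cK(X)$ for every $p\in X$. As in \cite{AF}, the lower and upper limits of sets $A_n\subset X$ are
\begin{align*}
  \liminf_{n\to\infty}A_n&:=\Big\{x\in X:\lim_{n\to\infty}\dist(x,A_n)=0\Big\}\,,\\
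  \limsup_{n\to\infty}A_n&:=\Big\{x\in X:\liminf_{n\to\infty}\dist(x,A_n)=0\Big\}\,.
\end{align*}

Let $\T=\N_0$ or $\T=\R_0^+$. We consider mappings $\Phi_\lambda:\T\times X\to\cK(X)$, $\lambda\in\Lambda$, extended to sets by $\Phi_\lambda(t,A):=\bigcup_{x\in A}\Phi_\lambda(t,x)$, with two properties.
\begin{itemize}
  \item[(A1)] $\Phi_\lambda(0,x)=\{x\}$ and $\Phi_\lambda(t+s,x)=\Phi_\lambda(s,\Phi_\lambda(t,x))$ for all $\lambda,s,t,x$.
  \item[(A2)] The mapping $(\lambda,t,x)\mapsto\Phi_\lambda(t,x)$ is continuous.
\end{itemize}

Every family considered in \cite[Theorem~5.1]{LRR} is of this kind. Indeed, (A1) consists of the hypotheses (H2) and (H3) of that paper. Its hypothesis (H1) is continuity of each $\Phi_\lambda$, and (H4) is continuity in $(\lambda,t)$, uniformly in $x$. These two give (A2), because
\[
  h\big(\Phi_\mu(s,y),\Phi_\lambda(t,x)\big)\le
  \sup_{z\in X}h\big(\Phi_\mu(s,z),\Phi_\lambda(t,z)\big)+h\big(\Phi_\lambda(t,y),\Phi_\lambda(t,x)\big)\,.
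\]
The remaining assumptions of \cite{LRR} are compactness of $X$, the identity $\Phi_\lambda(1,X)=X$, and the hypothesis (H5) that images of points contain balls. We do not impose them, except for compactness in Section~\ref{sec:bif}.

\section{Orbits in minimal invariant sets}

Fix a parameter and write $\Phi=\Phi_\lambda$. A set $A\subset X$ is \emph{forward invariant} if $\Phi(t,A)\subset A$ for all $t\in\T$. A set $M\in\cK(X)$ is \emph{invariant} if $\Phi(t,M)=M$ for all $t\in\T$, and \emph{minimal invariant} if in addition no proper subset is invariant. The union $\cM_\lambda$ of all minimal invariant sets is clearly forward invariant. For $x\in X$, let
\[
  \omega(x):=\bigcap_{s\in\T}\overline{\bigcup_{t\ge s}\Phi(t,x)}\,.
\]
This is the set of limits of sequences $y_j\in\Phi(t_j,x)$ with $t_j\to\infty$.

\begin{lemma}[Density of orbits]\label{lem:orbit}
  If $M\in\cK(X)$ is forward invariant and $x\in M$, then $\omega(x)$ is an invariant subset of $M$. In particular, if $M$ is minimal invariant, then
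  \begin{equation}\label{eq:dense}
    \inf_{t\in\T}\dist\big(p,\Phi(t,x)\big)=0\quad\text{for all }x,p\in M\,.
  \end{equation}
\end{lemma}

\begin{proof}
  The set $\omega(x)$ is a nested intersection of nonempty compact subsets of $M$, so it is nonempty and compact. Let $s\in\T$ and $y\in\omega(x)$, say $y=\lim y_j$ with $y_j\in\Phi(t_j,x)$ and $s\le t_j\to\infty$. Since $\Phi(t_j+s,x)\supset\Phi(s,y_j)\to\Phi(s,y)$, we have $\Phi(s,y)\subset\omega(x)$. Moreover, $y_j\in\Phi(s,z_j)$ for some $z_j\in\Phi(t_j-s,x)\subset M$. A subsequence of $(z_j)$ converges to a point $z\in\omega(x)$, and $y\in\Phi(s,z)$ by continuity. Hence $\Phi(s,\omega(x))=\omega(x)$. If $M$ is minimal invariant, it follows that $\omega(x)=M$, which gives \eqref{eq:dense}.
\end{proof}

\section{Dependence on parameters}

We can now prove the main theorem.

\begin{theorem}[Persistence or disappearance]\label{thm:main}
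  Assume \textup{(A1)} and \textup{(A2)}. Let $M$ be a minimal $\Phi_{\lambda_*}$-invariant set, and let $\lambda_n\to\lambda_*$. Then there are a subsequence $(\lambda_{n_k})_{k\in\N}$ and a $\delta>0$ for which exactly one of the following holds:
  \begin{itemize}
    \item[(i)] $\displaystyle M\subset\liminf_{k\to\infty}\big(\cM_{\lambda_{n_k}}\cap B_\delta(M)\big)$,
    \item[(ii)] $\displaystyle \limsup_{k\to\infty}\big(\cM_{\lambda_{n_k}}\cap B_\delta(M)\big)=\emptyset$.
  \end{itemize}
  They can be chosen such that either \textup{(i)} holds for every $\delta>0$, or the sets $\cM_{\lambda_{n_k}}\cap B_\delta(M)$ in \textup{(ii)} are all empty.
\end{theorem}

\begin{proof}
  The statements exclude each other, since $M\neq\emptyset$. If some $B_\delta(M)$ is disjoint from $\cM_{\lambda_n}$ for infinitely many $n$, then (ii) holds along these indices.

  Otherwise, since $M$ is compact, there are a subsequence and points $x_k\in\cM_{\lambda_{n_k}}$ converging to some $x\in M$. Let $p\in M$. For every $t\in\T$, the set $\cM_{\lambda_{n_k}}$ contains $\Phi_{\lambda_{n_k}}(t,x_k)$, so (A2) and \eqref{eq:dense} give
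  \begin{equation}\label{eq:key}
  \begin{aligned}
    \limsup_{k\to\infty}\dist\big(p,\cM_{\lambda_{n_k}}\big)
    &\le\inf_{t\in\T}\,\lim_{k\to\infty}\dist\big(p,\Phi_{\lambda_{n_k}}(t,x_k)\big)\\
    &=\inf_{t\in\T}\dist\big(p,\Phi_{\lambda_*}(t,x)\big)=0\,.
  \end{aligned}
  \end{equation}
  As $B_\delta(M)$ is a neighbourhood of $p$, this proves (i) for every $\delta>0$.
\end{proof}

The proof uses nothing about the sets $\cM_{\lambda_n}$ except their forward invariance. The theorem therefore remains true when they are replaced by arbitrary forward $\Phi_{\lambda_n}$-invariant sets, for instance by individual minimal invariant sets.

\section{Discontinuous bifurcations}\label{sec:bif}

The proof of \cite[Theorem~5.1]{LRR} is complete at this point. We now pass from the dichotomy to the description of bifurcations, a step that is stated in \cite[Section~6]{LRR} as a direct consequence.

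Let $X$ be compact, so that $\cK(X)$ is compact as well. We need the standard fact that every forward invariant $K\in\cK(X)$ contains a minimal invariant set. To see this, use Zorn's lemma to find a set $M$ that is minimal among the nonempty compact forward invariant subsets of $K$. By Lemma~\ref{lem:orbit}, $M=\omega(x)$ for $x\in M$, so $M$ is invariant and hence minimal invariant. In particular, $\cM_\lambda\ne\emptyset$ for all $\lambda$.

\begin{theorem}[Explosion or disappearance]\label{thm:bif}
  Let $X$ be compact, assume \textup{(A1)} and \textup{(A2)}, and suppose that a discontinuous bifurcation occurs at $\lambda_*$. Then there are a minimal $\Phi_{\lambda_*}$-invariant set $M$ and a sequence $\lambda_n\to\lambda_*$ with one of the following properties.
  \begin{itemize}
    \item[(i)] \emph{Explosion:} there are minimal $\Phi_{\lambda_n}$-invariant sets $M_n$ converging to a set $N\in\cK(X)$ such that, for every $\delta>0$,
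    \[
      M\subsetneq N\cap B_\delta(M)\subset\liminf_{n\to\infty}\big(\cM_{\lambda_n}\cap B_\delta(M)\big)\,.
    \]
    \item[(ii)] \emph{Disappearance:} there is a $\delta>0$ with $\cM_{\lambda_n}\cap B_\delta(M)=\emptyset$ for all $n$.
  \end{itemize}
\end{theorem}

\begin{proof}
  There are $\eta>0$ and $\lambda_n\to\lambda_*$ such that $\dist(\cM_{\lambda_*},\cM_{\lambda_n})>2\eta$ for all $n$, or $\dist(\cM_{\lambda_n},\cM_{\lambda_*})>2\eta$ for all $n$.

  In the first case, choose $p_n\in\cM_{\lambda_*}$ with $\dist(p_n,\cM_{\lambda_n})>2\eta$. After passing to a subsequence, the points $p_n$ lie within $\eta$ of each other, so $\dist(p_1,\cM_{\lambda_n})>\eta$ for all $n$. Let $M$ be a minimal $\Phi_{\lambda_*}$-invariant set containing $p_1$. Then Theorem~\ref{thm:main}\,(i) fails along every subsequence, and so $M$ disappears along some subsequence.

  In the second case, choose minimal $\Phi_{\lambda_n}$-invariant sets $M_n$ with $\dist(M_n,\cM_{\lambda_*})>2\eta$. After passing to a subsequence, $M_n\to N$ in $\cK(X)$, and $N\not\subset\cM_{\lambda_*}$. Each $x\in N$ is a limit of points $x_n\in M_n$, and $\Phi_{\lambda_n}(t,x_n)\subset M_n$ yields $\Phi_{\lambda_*}(t,x)\subset N$. Hence $N$ contains a minimal $\Phi_{\lambda_*}$-invariant set $M$, and $M\ne N$. Both inclusions in (i) are now clear, except for the strictness of the first.

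  Suppose that $N\cap B_\delta(M)=M$ for some $\delta>0$, and put $A_n:=M_n\cap B_{\delta/2}(M)$. Since $M_n\to N$, these sets are nonempty for large $n$, and $\dist(A_n,M)\to0$. For all large $n$, we have
  \[
    \Phi_{\lambda_n}(t,A_n)\subset B_{\delta/2}(M)\quad\text{for all }t\in\T\cap[0,1]\,.
  \]
  Indeed, counterexamples $(t_n,a_n)$ with $a_n\in A_n$ would accumulate at some $(t,a)$ with $a\in M$, and (A2) would contradict $\Phi_{\lambda_*}(t,a)\subset M$. Thus $\Phi_{\lambda_n}(t,A_n)\subset A_n$ for $t\le1$, and by (A1) for all $t$. By \eqref{eq:dense}, $A_n$ is dense in $M_n$. Therefore $\dist(M_n,M)\to0$, which contradicts $M\subsetneq N$.
\end{proof}

According to \cite[Definition~1.1]{LRR}, a topological bifurcation occurs at $\lambda_*$ if on no neighbourhood of $\lambda_*$ there is a continuous family of homeomorphisms of the phase space taking $\cM_\lambda$ to $\cM_{\lambda_*}$. The following example shows that this weaker condition cannot replace the hypothesis of Theorem~\ref{thm:bif}.

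\begin{example}\label{ex:hole}
  For $\lambda\in(0,2)$, let $F_\lambda$ be the mapping \eqref{eq:noise} on $\R^2$ with $\eps=1$ and
  \[
    f_\lambda(x_1,x_2):=\lambda\,(\cos\pi x_1,\sin\pi x_1)\,.
  \]
  Every closed unit disc is mapped by $f_\lambda$ onto the whole circle of radius $\lambda$. Hence $F_\lambda$ maps every set containing such a disc onto
  \[
    R_\lambda:=\{y\in\R^2:\lambda-1\le\|y\|\le\lambda+1\}\,.
  \]
  Both $R_\lambda$ and every invariant set contain such a disc, so $R_\lambda$ is the only invariant set. It is a disc for $\lambda\le1$ and an annulus for $\lambda>1$, which gives a topological bifurcation at $\lambda=1$. Since $h(R_\lambda,R_\mu)\le|\lambda-\mu|$, nothing explodes or disappears.

  The same occurs under all the standing hypotheses of \cite[Section~5]{LRR}. Let $X=[-3,3]$, $\lambda\in[0,1]$ and $K_\lambda:=\{y:\lambda\le|y|\le2\}$, and iterate
  \[
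    F_\lambda(x):=\big\{y\in X:\dist(y,K_\lambda)\le\max\{|x|-2,0\}\big\}\,.
  \]
  This mapping is jointly continuous and $F_\lambda(3)=X$. Moreover, $F_\lambda(x)\supset K_\lambda\supset[1,2]$ for all $x$, and $F_\lambda(x)=K_\lambda$ for $x\in K_\lambda$. So $\cM_\lambda=K_\lambda$ varies continuously, but it is connected only for $\lambda=0$.
\end{example}

\end{document}
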